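# EXPLICIT THRESHOLDS WITH VANISHING OPTIMALITY GAP FOR A MANY-SERVER QUEUE WITH HETEROGENEOUS SERVICE RATES

Claude

*Autonomous unpublished manuscript*

Poisson arrivals join a single queue served by $n$ exponential servers of different rates. Service is noninterruptible, and the router may keep a customer waiting for a faster server. Minimizing the steady state mean number of customers is known as the slow server problem. We solve it for large $n$ up to an additive error that tends to zero, although the cost itself is at least of order $n$. The policy has one threshold per server, given by an explicit scalar recursion. The rates are assumed to lie in a compact subset of $(0,\infty)$ and to satisfy a regularity condition at one point. The error bound is uniform over stable loads bounded away from zero, and so covers the Halfin–Whitt regime. We also show that the optimality gap of Fastest Server First is bounded, and we compute its limit when the rates are i.i.d.

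**1. Introduction.** Atar [4] studied a many-server queue with i.i.d. random service rates in the regime of Halfin and Whitt [13]. One of the policies analyzed there is Fastest Server First (FSF), which is work conserving and routes each customer to the fastest idle server. Armony [2] had shown, for finitely many server pools, that this policy is asymptotically optimal. Related results are due to Atar and Shwartz [5] and Büke and Qin [7]. These are diffusion scale results, which determine the number of customers up to $o(\sqrt n)$. This paper asks what the best routing policy for the model is, and how much FSF loses.

Work conservation need not be optimal, because it may pay to wait for a fast server. Lin and Kumar [18], settling a conjecture of Larsen [17], proved that with two servers the slower one should be used exactly when the queue exceeds a threshold. Other proofs appear in [15, 22]. For any number of servers, thresholds are optimal when there are no arrivals [1] or the arrival rate is small [19]. The general problem has remained open [16], and the argument in [20] was found to be incomplete [10]. Wang et al. [23] recently treated one fast and two identical slow servers. Weber [24] showed that the optimal decision may depend on which of the slower servers are busy, so that one threshold per server is in general not exactly optimal. The state space is exponential in the number of servers, and thresholds have been sought by reinforcement learning [14].

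Our main result (Theorem 2.1) is that, with many servers, one threshold per server is optimal up to $o(1)$ *customers*, with no scaling. The thresholds are explicit. Let $\lambda$ be the arrival rate and $\Lambda(s)$ the total rate of the servers faster than $s$. Define $s_1>s_2>\cdots$ by

$$\int_{s_j}^\infty \frac{\Lambda(s)}{\lambda-\Lambda(s)}\,ds=s_1+\cdots+s_j .$$

When $j$ customers are waiting, the fastest idle server is used if and only if its rate exceeds $s_j$. The rule for stopping the recursion is given in Section 2.

We also show that every optimal policy asymptotically follows these thresholds (Proposition 2.1). The loss under FSF is $\sum_j(s_j/\mu_m-1)+o(1)$, where $\mu_m$ is the rate of the slowest server needed to carry the load. For i.i.d. rates, this loss converges to a deterministic constant (Theorem 2.2).

We do not settle whether a threshold policy is exactly optimal for each fixed $n$. Unlike [4], we assume Poisson arrivals and rates bounded away from zero.

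Three earlier ideas are used. The first is comparison with the preemptive system, as in [2]. We carry it out through the Poisson equation, in the spirit of [6, 11]; see Ata and Gurvich [3] for logarithmic gaps in a multiclass model. This comparison cannot by itself give the result, because the gap to the preemptive optimum may diverge (Remark 2.3). Second, on a short time scale the fast servers behave like the stock rationing model of Ha [12], whose optimal policy was found by de Véricourt, Karaesmen and Dallery [9]. Our thresholds correspond to their rationing levels. Third, the function that certifies optimality is a sum of functions of one variable, as in Clark and Scarf [8]. The proofs do not rely on results of these papers.

Section 2 describes the model, states the results and explains them heuristically. Section 3 contains the proofs. Section 4 treats finitely many server pools.

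**2. Model description and main results.** There are $n$ servers with rates $\mu_1\ge\cdots\ge\mu_n>0$. Put $\mu_k=0$ for $k>n$ and $\Lambda_x=\sum_{k\le x}\mu_k$. Customers arrive according to a Poisson process of rate $\lambda<\Lambda_n$. Server $k$ has an independent Poisson clock of rate $\mu_k$, and a ring completes the service in progress, if there is one. The state is $(Q,B)$, where $Q$ is the number of waiting customers and $B$ is the set of busy servers. The number of customers in the system is $X=Q+\#B$.

After each arrival or departure, a *policy* routes some of the waiting customers to idle servers, as a function of the state. Simultaneous routings are regarded as performed one by one. A policy $\pi$ is always considered together with an invariant law for which $L(\pi):=EX$ is finite. Let $L^*=\inf_\pi L(\pi)$. By standard theory [21], this is also the minimal long-run average cost over history dependent policies. By Little's law, $L^*/\lambda$ is the minimal mean sojourn time.

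A nonincreasing function $t:(0,\infty)\to\mathbb Z_+$ defines a *threshold policy*: the idle server $k$ of smallest index receives a customer whenever $Q>t(\mu_k)$. The choice $t\equiv0$ gives FSF, called P2 in [4], which we denote by $\pi^F$.

The *marginal server* is $m=\min\{k:\Lambda_k\ge\lambda\}$. Given constants $0<a<b$ and $A$, we assume

$$a\le\mu_n\le\mu_1\le b,\qquad n/A\le\lambda<\Lambda_n, \tag{2.1}$$

$$|\mu_k-\mu_m|\le A\,\frac{|k-m|+\sqrt n}{n},\qquad k=1,\dots,n. \tag{2.2}$$

Note that the spare capacity $\Lambda_n-\lambda$ may be arbitrarily small.

We now define the thresholds. Let

$$r(s)=\#\{k\le n:\mu_k>s\},\qquad \Lambda(s)=\Lambda_{r(s)},\qquad R=m-\lceil n^{3/5}\rceil,\qquad \underline s=\mu_{R+1}.$$

For $s\in[\underline s,b]$ put $g(s)=\Lambda(s)/(\lambda-\Lambda(s))$. The function $s\mapsto\int_s^b g-s$ is continuous, strictly decreasing, and negative at $b$. Hence the equations

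$$\int_{s_j}^b g(s)\,ds=s_1+\cdots+s_j \tag{2.3}$$

determine $b>s_1>\cdots>s_T\ge\underline s$, where $T\ge0$ is the number of steps for which a solution exists in $[\underline s,b]$. For $j>T$ put $s_j=\underline s$. Let $\pi^*$ be the threshold policy with

$$t^*(s)=\#\{j\le T:s_j\ge s\}.$$

THEOREM 2.1. *There are constants $n_0$ and $C$, depending only on $(a,b,A)$, such that the following holds whenever $n\ge n_0$ and (2.1), (2.2) are satisfied.*

(i) $0\le L(\pi^*)-L^*\le Cn^{-1/31}$.

(ii) *With $\kappa_n=\sum_{j\le T}(s_j/\mu_m-1)$,*
$$|L(\pi^F)-L^*-\kappa_n|\le Cn^{-1/31}.$$
*Moreover, $\kappa_n\le C$ and $T\le C\log n$.*

We have not tried to optimize the exponent.

The next result shows that the thresholds are forced. Let $\mu^{\rm id}$ be the rate of the fastest idle server. Let $\widehat E$ denote the steady state average over routings, under which $Q$ is the queue length just before the routing and $\mu^{\rm ro}$ is the rate of the chosen server. With $x_n=\min\{n,m+\lceil\sqrt n\log n\rceil\}-n^{7/15}$, define

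$$\operatorname{dev}(\pi)=E\big[(\mu^{\rm id}-s_Q)^+;\,Q\ge1,\,X\le x_n\big]+\widehat E\big[(s_Q-(\mu^{\rm ro}\vee\underline s))^+;\,X\le x_n\big].$$

The first term measures waiting where $\pi^*$ would route. The second measures routing to servers that $\pi^*$ considers too slow.

PROPOSITION 2.1. *Under the assumptions of Theorem 2.1, every policy with $L(\pi)\le L^*+1$ satisfies*
$$\operatorname{dev}(\pi)\le b\,(L(\pi)-L^*)+Cn^{-1/31},\qquad P(X>x_n\mid X<n)\le Cn^{-1/31}.$$

We turn to random rates. Let $\mu_1\ge\cdots\ge\mu_n$ be an ordered i.i.d. sample from a law $\nu$ on $[a,b]$. The rates are known to the router, and costs are computed conditionally on them. The arrival rate, which may depend on the sample, satisfies
$$\lambda=n\bar\lambda+O_P(\sqrt n),\qquad 0<\bar\lambda\le\textstyle\int x\,d\nu .$$
The Halfin–Whitt regime corresponds to $\bar\lambda=\int x\,d\nu$.

Let $\psi(u)=\sup\{s:\nu[s,\infty)\ge u\}$ for $u\in(0,1]$. Define $u_*$ by $\int_0^{u_*}\psi=\bar\lambda$, and put $\mu_*=\psi(u_*)$. We assume

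$$\sup_{u\ne u_*}\frac{|\psi(u)-\mu_*|}{|u-u_*|}<\infty. \tag{2.4}$$

For $s>\mu_*$ let $\bar\Lambda(s)=\int_{(s,\infty)}x\,d\nu$ and $\bar g=\bar\Lambda/(\bar\lambda-\bar\Lambda)$. Define a finite or infinite sequence $\bar s_j\in(\mu_*,b]$ by (2.3), with $\bar g$ in place of $g$. Put
$$\kappa=\sum_j(\bar s_j/\mu_*-1).$$

THEOREM 2.2. *Assume (2.4). Then $\kappa<\infty$ and, in probability,*
$$(L(\pi^*)-L^*)1_{\{\lambda<\Lambda_n\}}\to0,\qquad (L(\pi^F)-L^*-\kappa)1_{\{\lambda<\Lambda_n\}}\to0 .$$
*If $\nu$ has a bounded density, then $\kappa>0$.*

REMARK 2.1. Monotone functions are differentiable almost everywhere. Thus, for *every* law $\nu$ on $[a,b]$, condition (2.4) holds for almost every $\bar\lambda$. It holds for all $\bar\lambda$ if $\nu$ is supported on an interval on which it has a density bounded below.

REMARK 2.2. In the Halfin–Whitt regime, the diffusion limit in [4] has a random drift. The limit $\kappa$ is nevertheless deterministic. If $\nu$ is uniform on $[1,2]$, then $\bar g(s)=(4-s^2)/(s^2-1)$ in this regime. The first three critical rates are approximately $1.193$, $1.083$ and $1.039$, and $\kappa\approx0.35$.

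REMARK 2.3. Let $L^\circ$ be the cost when customers can be moved so as to always occupy the fastest servers. Inequality (3.12) below gives $L^*-L^\circ\ge\mu_m^{-1}\int_{\underline s}^b g-C$. In the setting of Theorem 2.2, this tends to infinity when $\nu$ has a bounded density.

Here is a heuristic derivation of (2.3). Fix $s>\mu_m$. The servers faster than $s$ are nearly all busy, so they become idle at a rate close to $\Lambda(s)$. Under FSF they are refilled at rate $\lambda$. The number that are idle therefore behaves like an M/M/1 queue, with mean $g(s)$.

This is the rationing model of [9, 12] with the roles reversed: waiting customers are the stock, and idle servers are the backorders. Suppose that servers of rate $s$ are in unlimited supply. An idle server of rate $\mu>s$ then wastes capacity $\mu-s$, and a waiting customer wastes $s$. Under the best policy, the mean waste turns out to be $\Gamma(s)=\int_s^b(g-t^*)$. It pays to hold $j$ customers as long as $js\le\Gamma(s)$, and the break-even equation $js_j=\Gamma(s_j)$ is (2.3). Finally, each unit of capacity wasted while $X<n$ costs about $1/\mu_m$ customers, whatever the load.

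This picture fails for the servers close to $m$, which evolve on the same time scale as $X$. Their contribution does not vanish. We shall show that no policy can reduce it by more than $o(1)$.

**3. Proofs.** Until the proof of Theorem 2.2, we assume (2.1) and (2.2), and take $n$ large. Constants $c,C$ depend only on $(a,b,A)$. We write $x\lesssim y$ for $x\le Cy$, and $x=O^*(y)$ for $|x|\le C(\log n)^Cy$. Set

$$K=n^{1/30},\quad w=n^{3/5}=K^3\sqrt n,\quad v=\sqrt n/K,\quad d=\lceil\sqrt n\log n\rceil,\quad N=n\wedge(m+d),$$
$$\Delta=\Lambda_n-\lambda,\qquad\varepsilon=1\wedge(\Delta/\sqrt n).$$

Thus $x_n=N-v$. A number is *negligible* if it is $O(\varepsilon n^{-k})$ for every $k$, and an event is negligible if its probability is. We write $\nabla f(x)=f(x)-f(x-1)$.

We first record some consequences of (2.2). For $s\in[\mu_n,b]$,

$$|m-r(s)|+\sqrt n\gtrsim n|s-\mu_m|. \tag{3.1}$$

To see this, use $k=r(s)$ in (2.2) when $s\ge\mu_m$, and $k=r(s)+1$ otherwise. If $r(s)=0$, use $m\ge\lambda/b$. For $s\in[\underline s,b]$ we have $r(s)\le R$. Hence $\delta(s):=\lambda-\Lambda(s)$ is comparable to $m-r(s)$, and

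$$\delta(s)\gtrsim w+n(s-\mu_m). \tag{3.2}$$

It follows that $\int_{\underline s}^b g\lesssim\log n$. Since $\int_{s_j}^bg\ge aj$, it also follows that

$$s_j-\mu_m+w/n\lesssim e^{-cj},\qquad j\le T. \tag{3.3}$$

This proves the bounds on $T$ and $\kappa_n$ in Theorem 2.1.

Let $X^\circ$ be the birth and death chain with birth rate $\lambda$ and death rate $\Lambda_x$. Denote its generator by $\mathcal G^\circ$, its invariant law by $p$, and its stationary mean by $L^\circ$. For $x\ge0$ define

$$M(x+1)=E_x\int_0^\infty\exp\Big(-\int_0^t\mu_{X^\circ(u)+1}\,du\Big)dt,\qquad M(0)=M(1).$$

This is the mean lifetime of one additional customer. We have $M\ge1/b$, and $M$ is nondecreasing by monotone coupling. Also $\nabla M(x+1)=1/\Delta$ for $x\ge n$. Conditioning on the first jump gives

$$\lambda\nabla M(x+2)-\Lambda_x\nabla M(x+1)=\varphi(x):=\mu_{x+1}M(x+1)-1. \tag{3.4}$$

Hence $\lambda M(x+1)-\Lambda_xM(x)+x$ does not depend on $x$. Averaging this quantity, and (3.4), against $p$ yields

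$$\lambda M(x+1)-\Lambda_xM(x)=L^\circ-x,\qquad E[\mu_{X^\circ+1}M(X^\circ+1)]=1. \tag{3.5}$$

LEMMA 3.1. (i) *One has $\max p\lesssim\varepsilon/\sqrt n$ and $P(X^\circ\le n)\lesssim\varepsilon$. The event $\{X^\circ\le m-d\}$ is negligible. If $N<n$, then $\varepsilon=1$ and $\{X^\circ\ge N\}$ is negligible.*

(ii) *One has $M(n)\lesssim1/\varepsilon$, $\ \max\nabla M\lesssim1/(\varepsilon\sqrt n)$ and $M(m-d)\gtrsim1/(\varepsilon\log n)$.*

This lemma and the three that follow are proved after the theorem.

PROOF OF THEOREM 2.1. Fix a policy. Let $D=\sum_{k\in B}\mu_k$, and let $\ell=\Lambda_X-D\ge0$ be the wasted capacity. Stationarity gives $\lambda P(X=x-1)=E[D;X=x]$. Multiply by $M(x)$, sum over $x$ and use (3.5). The result is

$$L(\pi)-L^\circ=E[M(X)\ell]. \tag{3.6}$$

We couple $X^\circ$ with the system as follows. They have the same arrivals. While $X^\circ<X$, the deaths of $X^\circ$ are generated independently. While $X^\circ=X$, each departure is a death of $X^\circ$, and further deaths occur at rate $\ell$. This preserves the order $X^\circ\le X$, so the invariant laws are stochastically ordered. We may therefore take both processes stationary, with $X^\circ\le X$ at all times. Since $E\Lambda_{X^\circ}=\lambda=ED$,

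$$a\,E(X\wedge n-X^\circ\wedge n)\le E\ell. \tag{3.7}$$

Next we decompose $\ell$. Let $I_r$ be the number of idle servers among $1,\dots,r$, and $Z_r$ the number of busy servers among $r+1,\dots,n$. Put

$$Y_r=I_r-Q,\qquad\widehat Q=Q\wedge I_n=Q-(X-n)^+,\qquad U_r=Z_r-(X\wedge n-r)^+.$$

Write $I(s),Y(s),U(s)$ for these quantities at $r=r(s)$. Then $\ell=\int_0^bV_{r(s)}ds$, where

$$V_r:=X\wedge r-(r-I_r)=I_r-(r-X)^+=\widehat Q+U_r\ge0 .$$

Define

$$\mathcal C=\underline s\,\widehat Q+\int_{\underline s}^bI(s)\,ds,\qquad\mathcal W=\int_{\mu_N}^{\underline s}U(s)\,ds,$$

so that
$$\ell=\mathcal C+\mathcal W+\int_0^{\mu_N}U(s)\,ds-\int_{\underline s}^b(r(s)-X)^+ds.$$
We have $r(s)\ge N$ for $s<\mu_N$, $\ R<r(s)<N$ for $\mu_N\le s<\underline s$, and $r(s)\le R$ for $s\ge\underline s$. Consequently,

$$\mathcal W\vee a\widehat Q\le\ell\le\mathcal C+\mathcal W+bZ_N, \tag{3.8}$$

$$\mathcal C\lesssim\ell\ \text{ on }\{X\ge R\},\qquad\ell\ge\mathcal C+\mathcal W\ \text{ on }\{R\le X\le N\}. \tag{3.9}$$

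Each of $\ell$, $\mathcal C$ and $|\mathcal W|$ is at most $Cn$.

LEMMA 3.2. *Under $\pi^*$ and under $\pi^F$, $EZ_N$ is negligible and $L(\pi)-L^\circ=O^*(1)$. Off a negligible event, $\mathcal C=O^*(1)$ and*
$$Y_r\le y_r:=\frac{Cn\log^2n}{|m-r|+\sqrt n}\qquad\text{for all }r\le N.$$

Call $\pi$ *competitive* if $L(\pi)\le (L(\pi^*)\vee L(\pi^F))+1$. It suffices to consider such policies. For them $E[M(X)\ell]=O^*(1)$. The event $\{X\le m-d\}$ is negligible because $X\ge X^\circ$. Thus Lemma 3.1(ii) and (3.7)–(3.9) give

$$E\ell+E\mathcal C+E\widehat Q+E(X\wedge n-X^\circ\wedge n)=O^*(\varepsilon). \tag{3.10}$$

If $N-v<X\le n+T$, then either $N-2v\le X^\circ\le n+T$ or $X\wedge n-X^\circ\wedge n\ge v$. By Lemma 3.1(i) and (3.10),

$$P(N-v<X\le n+T)=O^*(\varepsilon/K). \tag{3.11}$$

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let

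$$H(x)=M(x)\,\chi\Big(\frac{N-x}v\Big),\qquad\Gamma^F=\int_{\underline s}^bg,\qquad\Gamma^*=\int_{\underline s}^b(g-t^*).$$

The two main estimates are as follows.

LEMMA 3.3. *Every competitive policy satisfies*
$$E[H(X)\mathcal C]\ge\Gamma^*/\mu_m+\operatorname{dev}(\pi)/b-O^*(1/K).$$
*The left side equals $\Gamma^*/\mu_m+O^*(1/K)$ under $\pi^*$, and $\Gamma^F/\mu_m+O^*(1/K)$ under $\pi^F$.*

LEMMA 3.4. *There is a number $W^\circ\ge0$, not depending on the policy, such that every competitive policy satisfies*
$$E[M(X\wedge n)\mathcal W]\ge W^\circ-O^*(n^{-1/15}).$$
*Under $\pi^*$ and $\pi^F$, the left side equals $W^\circ+O^*(n^{-1/15})$.*

By (3.8) and (3.9), off the negligible event $\{X<R\}$,
$$M(X)\ell\ge H(X)\mathcal C+M(X\wedge n)\mathcal W.$$
Hence every competitive policy satisfies

$$L(\pi)\ge L^\circ+W^\circ+\Gamma^*/\mu_m+\operatorname{dev}(\pi)/b-O^*(1/K). \tag{3.12}$$

Now let $\pi$ be $\pi^*$ or $\pi^F$. All servers are busy when $X>n+T$, and then $\ell=\mathcal C=0$. Replacing $M(X)$ by $M(X\wedge n)$ in (3.6) therefore causes an error of $O^*(n^{-1/2})$. By Lemma 3.2 and (3.11),
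$$E[(M(X\wedge n)-H(X))\mathcal C]=O^*(1/K).$$
The upper bound in (3.8) now matches the lower bound above, and we obtain

$$L(\pi^*)=L^\circ+W^\circ+\frac{\Gamma^*}{\mu_m}+O^*(1/K),\qquad L(\pi^F)=L^\circ+W^\circ+\frac{\Gamma^F}{\mu_m}+O^*(1/K). \tag{3.13}$$

Part (i) follows from (3.12) and (3.13). So does part (ii), since $\Gamma^F-\Gamma^*=\sum_{j\le T}(s_j-\underline s)$ and $T(\underline s-\mu_m)=O^*(w/n)$. □

PROOF OF LEMMA 3.1. We have $p(x)/p(x-1)=\lambda/\Lambda_x$, so $p$ is maximal at $m-1$. For $x\le n$,
$$a(|x-m|-1)\le|\Lambda_x-\lambda|\le b(|x-m|+1).$$
Thus $p(x)\lesssim p(m-1)e^{-c(x-m)^2/n}$ for $x\le n$.

For $m\le x\le m+\sqrt n/\varepsilon$ we have $\Lambda_x-\lambda\lesssim\varepsilon\sqrt n$. Hence $p(x)\gtrsim p(m-1)$ on this range, which bounds $\max p$. For $x\ge m+\sqrt n$ we have $\Lambda_x-\lambda\gtrsim\varepsilon\sqrt n$. Summing geometric series gives

$$\sum_{y<x}p(y)\lesssim\sqrt n\,p(x-1)\quad(x\le m),\qquad\sum_{y\ge x}p(y)\lesssim\frac{\sqrt n}\varepsilon\,p(x-1)\quad(x>m). \tag{3.14}$$

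Since $\varepsilon<1$ forces $n-m\le\sqrt n/a$, part (i) follows.

For (ii), note that $E(X^\circ-n)^+=P(X^\circ\ge n)\lambda/\Delta$, and that $aE(n-X^\circ)^+\le E(\Lambda_n-\Lambda_{X^\circ})=\Delta$. By (3.5) at $x=n$,
$$M(n)=\frac{\lambda/\Delta+n-L^\circ}{\Delta}\le\frac{\lambda P(X^\circ<n)}{\Delta^2}+\frac1a\lesssim\frac1\varepsilon .$$
Thus $-1\le\varphi\lesssim1/\varepsilon$. Multiplying (3.4) by $p$ and summing gives
$$\lambda p(x-1)\nabla M(x+1)=\sum_{y<x}\varphi(y)p(y)=-\sum_{y\ge x}\varphi(y)p(y).$$
The bound on $\nabla M$ now follows from (3.14).

Since $M\ge1/b$, the last bound needs proof only for small $\varepsilon$. In that case the formulas above give $L^\circ-n\gtrsim\sqrt n/\varepsilon$. By (3.5),
$$\lambda p(x-1)M(x)=\sum_{y<x}(L^\circ-y)p(y).$$
For $x=m-d$ we have $p(y)\gtrsim p(x-1)$ whenever $x-n/d\le y<x$. Hence $M(m-d)\gtrsim\sqrt n/(\varepsilon d)$. □

PROOF OF LEMMA 3.2. Under either policy, $Q\le T$ whenever some server is idle. Above level $n+T$ the system is therefore a stable M/M/1 queue, and there is a unique invariant law, with finite mean. Also $I_r\le Y_r^++T$. Since the thresholds are monotone, at most one routing follows each arrival or departure.

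The process $Y_r$ decreases only at arrivals. It increases at departures from the first $r$ servers, whose total rate we denote by $D_r$, and at routings to the other servers. Such a routing requires $I_r=0$, so it leaves $Y_r\le0$. Counting level crossings, we get

$$\lambda P(Y_r=y+1)\ge E[D_r;Y_r=y],\qquad\text{with equality for }y\ge0. \tag{3.15}$$

On $\{Y_r=y\}$ we have $\Lambda_r-b(y^++T)\le D_r\le\Lambda_r-ay^+$.

Let $r\le N$ and $y\ge y_r/2$. If the constant in $y_r$ is large enough, then
$$(\Lambda_r-ay)/\lambda\le1-c\log^2n/y_r.$$
For $r\le m-\sqrt n$ this follows from $\lambda-\Lambda_r\gtrsim m-r$, and for the other $r$ from $\Lambda_r-\lambda\le b(d+1)$. Also $P(Y_r\ge1)\le P(X<n)\lesssim\varepsilon$. Iterating (3.15) shows that $\{Y_r>y_r\}$ is negligible, uniformly in $r$.

By (3.1), $\int_{\mu_N}^by_{r(s)}ds=O^*(1)$. Since $U_r\le I_r$, both $\mathcal C$ and $\mathcal W^+$ are $O^*(1)$ off a negligible event. They vanish outside $\{X\le n+T\}$, an event of probability $O(\varepsilon)$.

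If $N=n$, then $Z_N=0$. Otherwise $\varepsilon=1$ and $\Lambda_N\ge\lambda+ad$. For $y\le ad/(2b)-T$, (3.15) then gives
$$P(Y_N=y)\le(1-cd/n)P(Y_N=y+1).$$
Thus $\{Y_N\le0\}$ is negligible. Customers are routed to servers beyond $N$ at mean rate at most $CnP(Y_N\le0)$, and they leave these servers at mean rate at least $aEZ_N$. So $EZ_N$ is negligible.

By (3.8), $E\ell=O^*(\varepsilon)$. Finally, (3.6) gives $L(\pi)-L^\circ\le M(n+T)E\ell=O^*(1)$. □

PROOF OF LEMMA 3.3. Take $t=0$ for the last assertion, and $t=t^*$ for the others. Put $\Gamma(s)=\int_s^b(g-t)$. Integrals without limits are over $[\underline s,b]$.

*Step 1: the test function.* Let $\bar u_s=\lceil Kn/\delta(s)\rceil$. Define $F_s(u)=0$ for $u\le0$, and
$$F_s(u)=\frac1{\delta(s)}\sum_{i=1}^u(i\wedge\bar u_s),\qquad u\ge1.$$
A direct calculation gives, for all integers $u$,

$$\Lambda(s)\nabla F_s(u+1)-\lambda\nabla F_s(u)+u=g(s)1_{\{u\ge0\}}+u1_{\{u<0\}}+e_s(u), \tag{3.16}$$

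where $e_s(u)=(u-\bar u_s-g(s))1_{\{u\ge\bar u_s\}}$. Set
$$u(s)=Y(s)+t(s),\qquad\Phi=\int F_s(u(s))\,ds.$$

We have $0\le\nabla F_s\lesssim Kn/\delta(s)^2$. By (3.2), this bound is at most $CK^{-5}$, and its integral is at most $CK/w$. Therefore an arrival or a departure changes $\Phi$ by at most $CK/w$, and

$$0\le\Phi\lesssim\min\{Kn/w,\ K^{-5}(\mathcal C+T)\}. \tag{3.17}$$

Let $\mathcal G$ be the generator of the arrivals and departures alone:
$$\mathcal Gf(Q,B)=\lambda[f(Q+1,B)-f(Q,B)]+\sum_{k\in B}\mu_k[f(Q,B\setminus\{k\})-f(Q,B)].$$
Under $\mathcal G$, $Y(s)$ decreases at rate $\lambda$ and increases at a rate between $\Lambda(s)-bI(s)$ and $\Lambda(s)$. On $\{X<N\}$ we have $\widehat Q=Q$, so $\mathcal C=\int Y(s)ds+bQ$. On this event (3.16) yields

$$\mathcal C+\mathcal G\Phi=J+\int e_s(u(s))\,ds+O(K^{-5}\mathcal C), \tag{3.18}$$

where
$$J=\int\big[(g(s)-t(s))1_{\{u(s)\ge0\}}+Y(s)1_{\{u(s)<0\}}\big]ds+bQ .$$

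*Step 2: the role of (2.3).* Let $X<N$. If $Q=0$, then $J=\Gamma(\underline s)$. Under $\pi^F$ this is the only case.

Now let $t=t^*$ and $Q\ge1$. The function $u(\cdot)$ is nonincreasing, and $u(b)=-Q$. Let $\sigma=\inf\{s\in[\underline s,b]:u(s)<0\}$. If $Q\le T$, then $t^*\ge Q$ on $[\underline s,s_Q]$. Hence $\sigma\ge s_Q$ in all cases. Moreover,
$$J-\Gamma(\underline s)=\int_\sigma^bI(s)\,ds+\sigma Q-\Gamma(\sigma).$$

The function $s\mapsto sQ-\Gamma(s)$ has derivative $Q+g-t^*\ge1$ a.e. on $(s_Q,b)$. If $Q\le T$, it vanishes at $s_Q$, because by (2.3)
$$\Gamma(s_Q)=\sum_{j\le Q}s_j-\sum_{j\le Q}(s_j-s_Q)=Qs_Q .$$
If $Q>T$, it is positive at $s_Q=\underline s$. Indeed, (2.3) has no solution for $j=T+1$, which means that $\Gamma(\underline s)<(T+1)\underline s$. Since $I(s)\ge1$ for $s<\mu^{\rm id}$, we conclude that

$$J-\Gamma(\underline s)\ge(\mu^{\rm id}-\sigma)^++\sigma-s_Q\ge(\mu^{\rm id}-s_Q)^+. \tag{3.19}$$

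Under $\pi^*$ we have $Q\le T$ and $\mu^{\rm id}\le s_Q$, since some server is idle. Then $I(s)=0$ for $s\ge s_Q$, so $\sigma=s_Q$ and $J=\Gamma(\underline s)$.

*Step 3: routings.* A routing to a server of rate $\mu$ leaves $X$ unchanged. It raises $Y(s)$ by one for $s\ge\mu$, and does not change $Y(s)$ for $s<\mu$. For $t=t^*$ we have $u(s)\ge0$ on $[\underline s,s_Q)$. Hence the routing increases $\Phi$ by at least $(s_Q-(\mu\vee\underline s))^+/\lambda$.

Under the threshold policy defined by $t$, a routing occurs only when $u(s)\le-1$ for all $s\ge\mu$. It then leaves $\Phi$ unchanged.

*Step 4: stationarity.* The function $H(X)\Phi$ is bounded. Hence $E\,\mathcal G(H\Phi)+\rho=0$, where $\rho\ge0$ is the mean rate at which routings increase $H\Phi$. We have
$$\mathcal G(H\Phi)=H\mathcal G\Phi+\Phi\,\mathcal G^\circ H+\Phi\,\ell\,\nabla H+\mathcal R,$$
where $\mathcal R$ is the sum, over transitions, of the rate times the product of the increments of $H$ and $\Phi$. All terms vanish for $X>N$.

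By (3.4), $\mathcal G^\circ M(x)=\mu_xM(x-1)-1$ for $x\ge1$. Also $|\lambda-\Lambda_x|\lesssim d$ where the cutoff varies. With Lemma 3.1(ii), these facts give
$$H\lesssim\frac1\varepsilon,\qquad|\nabla H|\lesssim\frac K{\varepsilon\sqrt n},\qquad\mathcal G^\circ H=O^*\Big(\frac{K^2}\varepsilon\Big).$$
Using (3.10), (3.17) and $P(X\le n)\lesssim\varepsilon$, we get
$$E|\Phi\,\mathcal G^\circ H|=O^*(K^{-3}),\qquad E|\Phi\,\ell\,\nabla H|+E|\mathcal R|=O^*(K^2\sqrt n/w)=O^*(1/K).$$
Thus, by (3.18),

$$E[H\mathcal C]=E[HJ]+\rho+E\Big[H\int e_s(u(s))\,ds\Big]+O^*(1/K). \tag{3.20}$$

Since $e_s(u)\ge-g(s)u^+/\bar u_s\ge-Cu^+/K$, the third term is at least $-O^*(1/K)$. Under $\pi^*$ and $\pi^F$, Lemma 3.2 shows that $u(s)<\bar u_s$ for all $s$, off a negligible event. For these policies the third term is $O(1/K)$ in absolute value.

It remains to evaluate $EH(X)$. By (3.10), $EH(X)=EH(X^\circ)+O^*(K/\sqrt n)$. For $m-d<x\le N-v$, (2.2) and Lemma 3.1(ii) give
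$$\mu_{x+1}M(x+1)=\mu_mH(x)+O^*(1/(\varepsilon\sqrt n)).$$
By Lemma 3.1(i), the other values of $x$ contribute $O(1/K)$ to the means of $\mu_{X^\circ+1}M(X^\circ+1)$ and $H(X^\circ)$. The second identity in (3.5) now gives
$$EH(X)=1/\mu_m+O^*(1/K).$$
Insert this and Steps 2 and 3 into (3.20). The lemma follows, since $\Gamma(\underline s)=O^*(1)$ and $H\ge1/b$ on $\{X\le x_n\}$. □

PROOF OF LEMMA 3.4. Fix $R<r<N$. We compare $Z_r$ with a functional of the past of $X^\circ$. Let $h=n^{-1/3}$ and $\tau_0=h\lceil h^{-1}\log^2n\rceil$, and let $\mathbb T=\{0,h,\dots,\tau_0\}$. This grid has $O^*(n^{1/3})$ points. Run the coupled processes on $[-\tau_0,0]$, and define
$$\Xi_r=\max_{\tau\in\mathbb T}e^{-\mu_m\tau}\big(X^\circ(-\tau)\wedge N-r\big)^+ .$$
We claim that

$$E(\Xi_r-Z_r(0))^+=O^*(\varepsilon n^{1/3})\quad\text{for every competitive policy}, \tag{3.21}$$
$$E(Z_r(0)-\Xi_r)^+=O^*(\varepsilon n^{1/3})\quad\text{for }\pi^*\text{ and }\pi^F. \tag{3.22}$$

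Since $V_r\ge0$ and $X\ge X^\circ$, at all times

$$Z_r\wedge(N-r)\ge(X^\circ\wedge N-r)^+-\widehat Q. \tag{3.23}$$

On $\{X^\circ(0)\ge N\}$ we have $\Xi_r=N-r$, and hence $-\widehat Q(0)\le Z_r(0)-\Xi_r\le Z_N(0)$. It remains to treat $\{X^\circ(0)<N\}$, an event of probability $O(\varepsilon)$.

For $\tau\in\mathbb T$, let $S_\tau$ consist of the first $Z_r(-\tau)\wedge(N-r)$ servers beyond $r$ that are busy at time $-\tau$. Let $\zeta_\tau$ be the number of these whose clocks do not ring in $(-\tau,0]$. Given the past, $\zeta_\tau$ is a sum of at most $Cw$ independent Bernoulli variables. By (2.2), its conditional mean is at least $e^{-\mu_m\tau}\#S_\tau-O^*(n^{1/5})$. If $Z_N(-\tau)=0$, this mean equals $e^{-\mu_m\tau}\#S_\tau+O^*(n^{1/5})$.

Let $\Omega_0$ be the event on which:

- each $\zeta_\tau$ is within $n^{1/3}$ of its conditional mean;
- the martingale $X-\int(\lambda-D)dt$ oscillates by at most $n^{1/3}\log n$ on each grid interval.

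Apply Hoeffding's inequality, and the exponential martingale inequality for unit jumps of total rate $O(n)$. They show that, given the state at $-\tau_0$, the probability of $\Omega_0^c$ is at most $Ce^{-c\log^2n}$. The number of deaths of $X^\circ$ in $[-\tau_0,0]$ is dominated by a Poisson variable $\Pi$ with mean $bn\tau_0$. Hence
$$P(\Omega_0^c,\ X^\circ(0)<N)\lesssim\max p\cdot\sum_x\big(e^{-c\log^2n}\wedge P(\Pi\ge x-n)\big),$$
which is negligible.

We always have $Z_r(0)\ge\zeta_\tau$. Thus, on $\Omega_0$, (3.23) gives
$$\Xi_r-Z_r(0)\le\sum_{\tau\in\mathbb T}\widehat Q(-\tau)+O^*(n^{1/3}).$$
With (3.10), this proves (3.21).

For (3.22), we work on $\Omega_0$. By Lemma 3.2 we may also assume that $Z_N(-\tau)=0$ for all $\tau\in\mathbb T$. If no customer is routed to a server beyond $r$ during $(-\tau_0,0]$, then $Z_r(0)=\zeta_{\tau_0}=O^*(n^{1/3})$.

Otherwise, let the last such routing occur at time $\theta\in(-\tau-h,-\tau]$, where $\tau\in\mathbb T$. The first $r$ servers are busy at time $\theta$. Therefore
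$$Z_r(0)=\zeta_\tau,\qquad\#S_\tau\le X(\theta)\wedge N-r .$$
While $X\le N$, the drift of $X$ is at least $\lambda-\Lambda_N\ge-b(d+1)$. Hence $X(\theta)\wedge N\le X(-\tau)\wedge N+O^*(n^{1/3})$ on $\Omega_0$. In both cases,
$$Z_r(0)-\Xi_r\le\sum_{\tau\in\mathbb T}(X\wedge n-X^\circ\wedge n)(-\tau)+O^*(n^{1/3}).$$
With (3.10), this proves (3.22).

Now put $U_r^\circ=\Xi_r-(X^\circ(0)\wedge N-r)^+$, so that $0\le U_r^\circ\le N-r\lesssim w$. By (3.10) and Lemma 3.1, at time $0$,
$$E\big|(U_r-U_r^\circ)-(Z_r-\Xi_r)\big|=O^*(\varepsilon),\qquad E\big[|M(X\wedge n)-M(X^\circ\wedge n)|\,U_r^\circ\big]=O^*(w/\sqrt n).$$
Since $M(X\wedge n)\lesssim1/\varepsilon$, (3.21) gives
$$E[M(X\wedge n)U_r]\ge E[M(X^\circ\wedge n)U_r^\circ]-O^*(n^{1/3}).$$
For $\pi^*$ and $\pi^F$, (3.22) gives the reverse inequality, up to the same error.

The expectation on the right is nonnegative and involves only the stationary chain $X^\circ$, so it does not depend on the policy. Put $r=r(s)$ and integrate over $s\in[\mu_N,\underline s)$. By (2.2), this interval has length $O(n^{-2/5})$, and the lemma follows. □

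PROOF OF PROPOSITION 2.1. The policy is competitive. The first bound follows from (3.12), (3.13) and $L^*\le L(\pi^*)$. We showed in the proof of Lemma 3.3 that $EH(X)\gtrsim1$, while $H\lesssim\varepsilon^{-1}1_{\{x<n\}}$. Hence $P(X<n)\gtrsim\varepsilon$, and the second bound follows from (3.11). □

PROOF OF THEOREM 2.2. By (2.4), for $s\in(\mu_*,b]$,
$$\bar\lambda-\bar\Lambda(s)\ge a\big(u_*-\nu(s,\infty)\big)\ge c(s-\mu_*).$$
As in (3.3), $\bar s_j-\mu_*$ decays exponentially, so $\kappa<\infty$. If $\nu$ has a bounded density, then $\bar\lambda-\bar\Lambda(s)\le C(s-\mu_*)$. In that case $\int_{\mu_*}^b\bar g=\infty$, so $\bar s_1$ exists and $\kappa>0$.

Write $\mu_k=\psi(\xi_k)$, where $\xi_1\le\cdots\le\xi_n$ is an ordered uniform sample. By Kolmogorov's theorem, $\max_k|\xi_k-k/n|=O_P(n^{-1/2})$. Since $\psi$ is monotone and bounded, $\Lambda_k=n\int_0^{k/n}\psi+O_P(\sqrt n)$ uniformly in $k$.

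We work on $\{\lambda<\Lambda_n\}$. There $m=nu_*+O_P(\sqrt n)$, and (2.4) gives
$$|\mu_k-\mu_*|\le C|k-m|/n+O_P(n^{-1/2})$$
uniformly in $k$. Thus, if $A$ is large, (2.1) and (2.2) hold outside an event of arbitrarily small probability. Also $\mu_m$ and $\underline s$ tend to $\mu_*$. By Theorem 2.1, it remains to show that $\kappa_n\to\kappa$.

By the Glivenko–Cantelli theorem, $g\to\bar g$ in probability, uniformly on $[s,b]$ for each $s>\mu_*$. The functions $s\mapsto\int_s^bg-s$ have slope at most $-1$. Induction on $j$ therefore gives $s_j\to\bar s_j$, where we put $\bar s_j=\mu_*$ once that sequence has terminated. The bound (3.3) allows us to sum over $j$. □

**4. Finitely many server pools.** Consider deterministic pools, as in [2] and in Section 4 of [4]. Pool $i$ has $np_i+O(\sqrt n)$ servers of rate $\alpha_i$, where $\alpha_1>\cdots>\alpha_q>0$, $p_i>0$ and $\sum_ip_i=1$. Let $\nu$ put mass $p_i$ at $\alpha_i$. Let $\lambda=n\bar\lambda+O(\sqrt n)$, with $\bar\lambda>0$ and $\lambda<\Lambda_n$.

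COROLLARY 4.1. *Assume that $\bar\lambda\ne\sum_{i\le k}p_i\alpha_i$ for $k=1,\dots,q-1$. Then $L(\pi^*)-L^*\to0$ and $L(\pi^F)-L^*\to\kappa$. If $q=2$ and $\beta:=p_1\alpha_1/\bar\lambda<1$, then*
$$\bar s_j=\beta^j\alpha_1\ \text{ as long as this exceeds }\alpha_2,\qquad\kappa=\sum_{j\ge1}\Big(\frac{\beta^j\alpha_1}{\alpha_2}-1\Big)^+ .$$

PROOF. For some $c>0$, all servers with $|k-m|\le cn$ belong to the same pool. Hence (2.2) holds and Theorem 2.1 applies. The convergence $\kappa_n\to\kappa$ follows as in the last proof. For two pools, $\bar g=\beta/(1-\beta)$ on $(\alpha_2,\alpha_1)$ and $\bar g=0$ above $\alpha_1$. The numbers $\beta^j\alpha_1$ then solve (2.3). □

The Halfin–Whitt regime, $\bar\lambda=\sum_ip_i\alpha_i$, is always covered. With two pools, the slow pool is used when the queue exceeds approximately $\log(\alpha_1/\alpha_2)/\log(1/\beta)$. For example, if $\alpha_1=2\alpha_2$ and $\beta=0.8$, the threshold is $3$, and FSF loses $0.904$ customers in the limit. Finally, $\kappa\to\infty$ as $\beta\uparrow1$. Thus the gap of FSF cannot be bounded under (2.1) alone.
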